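\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}
\title{Normal amalgamation of groups and the RFD property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free products of polycyclic-by-finite groups amalgamated over a central subgroup are known to have residually finite-dimensional (RFD) full C*-algebras. We find the exact rank up to which this survives when the subgroup is only normal. If it is virtually abelian of rank at most $3$, the amalgamated free product is always RFD, and even has property FD of Lubotzky and Shalom. The proof rests on a convexity property of the entropy of quasi-invariant measures on the torus.

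In every rank $n\ge 4$ the statement fails. We give two virtually abelian groups whose free product amalgamated over $\Z^n$ is linear over $\Z$, while its full C*-algebra has no faithful trace. Thus residual finiteness does not imply the RFD property for amalgamated free products of amenable groups. In all ranks we show that the RFD property is equivalent to property FD and depends only on the monodromy group in $GL_n(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

Take two groups with plenty of finite-dimensional representations and glue them along a common subgroup. Does the new group $G$ still have plenty of them? One may ask that

\medskip
{\it finite-dimensional representations distinguish the elements of $G$.}
\medskip

\noindent For finitely generated groups this is residual finiteness (RF). One may also ask that

\medskip
{\it finite-dimensional representations distinguish the elements of $C^*(G)$.}
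\medskip

\noindent Then $G$ is called {\it residually finite-dimensional} (RFD). If representations with finite image suffice, $G$ has {\it property FD} \cite{LS}. The two requirements agree for finitely generated amenable groups \cite{BL}. They differ for many arithmetic groups \cite{Bekka}, and for $F_2\times F_2$ by the solution of the Connes Embedding Problem \cite{MIP}.

Free groups are RFD \cite{Choi} and have FD \cite{LS}. Both properties pass to free products, by Exel and Loring \cite{EL} and by Fournier-Facio and Willett \cite{FFW} respectively. The paper \cite{FFW} also proves FD for $3$-manifold groups, limit groups and many other groups. For infinite amalgamating subgroups, Courtney and Shulman \cite{CS} treated central amalgams of virtually abelian groups. Shulman \cite{Sh} then proved that central amalgams of polycyclic-by-finite groups are RFD. She also found a central amalgam of amenable RF groups which is not RFD, but that group is not RF either. So these results leave open whether an RF amalgam of amenable groups, or even of polycyclic ones, must be RFD.

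After central subgroups the natural case to consider is that of normal ones. Let $G_1,G_2$ be polycyclic-by-finite groups with a common normal subgroup $N\cong\Z^n$. The group $G=G_1*_NG_2$ is RF, and it acts on the torus $\widehat N=\T^n$ through a group $\Gamma\subseteq GL_n(\Z)$, its {\it monodromy group}. In the central case $\Gamma$ is trivial. In general it can be all of $GL_n(\Z)$, and then a representation of $G$ is spread over a non-amenable dynamical system. For amenable actions, Shulman and Skalski \cite{SS} characterized the RFD property of crossed products by density of finite orbits. Finite orbits are always dense in our situation, but the answer turns out to depend on $n$.

\medskip
\noindent{\bf Theorem.} {\it Let $G_1,G_2$ be polycyclic-by-finite groups with a common normal subgroup $N$ which is virtually abelian of rank at most $3$. Then $G_1*_NG_2$ has property FD. In particular it is RFD.}
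\medskip

The same holds for HNN-extensions. The bound on the rank cannot be improved.

\medskip
\noindent{\bf Theorem.} {\it For every $n\ge4$ there are groups $G_1,G_2$, each containing $\Z^n$ as a normal subgroup of finite index, such that $G=G_1*_{\Z^n}G_2$ is linear over $\Z$, and hence RF, but $C^*(G)$ has no faithful tracial state. In particular $G$ is not RFD.}
\medskip

Both theorems go through a criterion which is valid in every rank. Call a probability measure $\nu$ on $\T^n$ {\it approximable} if it is a limit of measures on torsion points in such a way that the Hellinger affinity between $\nu$ and each of its $\Gamma$-translates converges too.

\medskip
\noindent{\bf Theorem.} {\it Let $G_1,G_2$ be polycyclic-by-finite groups with a common normal virtually abelian subgroup $N$ of rank $n$. The following are equivalent:

(i) $G_1*_NG_2$ is RFD;

(ii) $G_1*_NG_2$ has property FD;

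(iii) every probability measure on $\T^n$ is approximable.}
\medskip

To verify (iii) one has to deal with all quasi-invariant measures, so the classification of invariant and stationary measures \cite{Burger,BFLM,BQ} is not enough. We smooth the measure by a small Gaussian and average the entropy over all scales. The result is a convex function of the shape of the Gaussian. Non-amenability forces this function to be flat somewhere. Flatness implies that at most scales the measure looks either like Lebesgue measure or like an atom, in the directions where the dynamics is non-amenable. In the first case it can be smoothed equivariantly. In the second case we show that, in dimension $3$, it lives on finite or countable unions of points or rational circles. In dimension $4$ it can live on an irrational plane, and this produces the counterexample.

Several ideas are borrowed. Averaging entropy over scales, and the alternative between uniform and atomic behaviour, come from fractal geometry \cite{HS,Hochman}. Hochman and Rapaport \cite{HR} found a related link between deficient dimension and invariant directions for self-affine measures. Directions between nearby points of the torus were used by Ioana \cite{Ioana}. The analysis of flatness is modelled on the Kac--Bernstein characterization of Gaussians. The use of co-amenable subgroups is from \cite{LS}, and the counterexample adapts Bekka's induction argument \cite{Bekka}.

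We do not obtain an algebraic description of the monodromy groups satisfying (iii) when $n\geq4$, and we do not treat normal subgroups such as the Heisenberg group. Nor do we settle the question of Lubotzky and Shalom whether an infinite Kazhdan group can have FD.

Section 2 contains preliminaries. Section 3 introduces approximable measures. Section 4 contains the auxiliary results on entropy, which are applied to $\T^3$ in Section 5. The criterion and the positive results on amalgams and HNN-extensions are in Section 6. The negative results are in Section 7.

\section{Preliminaries}

Representations are unitary, and groups are countable unless they are Lie groups. The norm of a measure is its total variation.

\subsection{RFD, FD and weak containment}
We write $\prec$ for weak containment. A group is RFD (has FD) if and only if each of its representations is weakly contained in a direct sum of finite-dimensional (finite-image) ones. It suffices to check this for irreducible representations.

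Both properties pass to subgroups. Property FD passes to overgroups of finite index and holds for amenable RF groups \cite{LS}. It is preserved by free products \cite[Corollary 5.21]{FFW}.

Induction preserves weak containment. A subgroup $G_0\subseteq G$ is {\it co-amenable} if $1\prec \ell^2(G/G_0)$. In that case $\pi\prec\Ind_{G_0}^G(\pi|_{G_0})$ for every representation $\pi$ of $G$. See \cite[Appendices E, F]{BHV}.

\subsection{Hellinger affinity and Koopman representations}
For finite measures $\mu,\nu$ on $\T^n$ let $\sqrt{\mu\nu}$ be the measure whose density, with respect to any dominating measure, is the geometric mean of their densities. Its mass $\Aff(\mu,\nu)$ is the {\it Hellinger affinity}. It is superadditive in the pair $(\mu,\nu)$, and it does not decrease when the same Markov kernel is applied to both measures. For probability measures,
$$|\Aff(\mu,\nu)-\Aff(\mu,\nu')|\le\|\nu-\nu'\|^{1/2}.$$
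For continuous $\varphi\ge0$ we have
\begin{equation}\label{usc}
\int\varphi\,d\sqrt{\mu\nu}=\inf_\psi\frac12\Big(\int\varphi\psi\,d\mu+\int\varphi\psi^{-1}d\nu\Big),
\end{equation}
where $\psi$ runs over positive continuous functions. So the left side is upper semicontinuous in $(\mu,\nu)$.

Let $\Gamma\subseteq GL_n(\Z)$ act on $\T^n=\R^n/\Z^n$. A $\sigma$-finite quasi-invariant measure $m$ gives the Koopman representation $\kappa_m$ of the full crossed product $C(\T^n)\rtimes\Gamma$ on $L^2(m)$. For the counting measure on torsion points we write $\kappa_{\rm tor}$. A probability measure $\nu\ll m$ gives the unit vector $(d\nu/dm)^{1/2}$. The corresponding state
$$\omega_\nu(\varphi u_g)=\int\varphi\,d\sqrt{\nu\cdot g\nu}$$
does not depend on $m$.

\subsection{Algebraic hulls}\label{hull}
Let $\mu$ be an ergodic quasi-invariant probability measure on $\T^n$. Among the real algebraic groups $H\subseteq GL_n(\R)$ for which there is a measurable $\sigma:\T^n\to GL_n(\R)$ with
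$$\sigma(gx)^{-1}g\,\sigma(x)\in H\qquad(g\in\Gamma,\ \mu\text{-a.e. }x),$$
there is a smallest one up to conjugacy, the {\it algebraic hull} of $\mu$ \cite[9.2.1]{Zimmer}.

Let $V$ be an algebraic representation of $H$. Suppose there is a measurable field of probability measures on $P(V)$ which is equivariant for the above cocycle. Then $H$ preserves a probability measure on $P(V)$. Indeed, the action on measures is tame and has algebraic stabilizers \cite[\S3.2]{Zimmer}, so cocycle reduction \cite[5.2.11]{Zimmer} and minimality of $H$ apply.

\subsection{Means}
Fix a free ultrafilter on $\mathbb N$. For a bounded measurable function of $u\ge0$, let $\mm_u$ be the limit along the ultrafilter of its averages over $[0,U]$. Define $\mm_\tau$ in the same way for bounded sequences indexed by $\tau\in\mathbb N$. If the function also depends on $x\in(\T^n,\mu)$, we take the limit in the weak* topology of $L^\infty(\mu)$.

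These means are positive, shift invariant and $L^\infty(\mu)$-linear. They vanish if the averages tend to $0$ almost everywhere. In particular, $\mm_u$ is unchanged by a shift of $u$ which depends measurably on $x$.

\section{Approximation of measures by torsion points}

In this section $\Gamma\subseteq GL_n(\Z)$ is arbitrary.

\begin{definition}
A probability measure $\nu$ on $\T^n$ is approximable (for $\Gamma$) if $\omega_\nu$ is a weak* limit of states $\omega_{\nu_k}$, where the probability measures $\nu_k$ are concentrated on torsion points.
\end{definition}

If $\mu$ is quasi-invariant and approximable, then $\kappa_\mu\prec\kappa_{\rm tor}$, because the function $1$ is cyclic. The next lemma shows that the definition agrees with the one in the introduction.

\begin{lemma}\label{closure}
Suppose that the $\nu_k$ are approximable, $\nu_k\to\nu$ weakly, and
$$\liminf_k\Aff(\nu_k,g\nu_k)\ge\Aff(\nu,g\nu)\qquad\text{for all }g\in\Gamma.$$
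Then $\nu$ is approximable.
\end{lemma}
\begin{proof}
By \eqref{usc}, every limit point of $\sqrt{\nu_k\cdot g\nu_k}$ is dominated by $\sqrt{\nu\cdot g\nu}$. By assumption its mass is not smaller, so the two are equal. Thus $\omega_{\nu_k}\to\omega_\nu$.
\end{proof}

For a representation $\pi$ of $C(\T^n)$ and a unit vector $\xi$, let $\nu_\xi$ be the spectral measure of $\xi$.

\begin{lemma}\label{domination}
Let a group $K$ act on $\T^n$ through a surjection onto $\Gamma$. Let $\pi$ be a representation of $C(\T^n)\rtimes K$ such that $\nu_\xi$ is approximable for every unit vector $\xi$ of $\pi^{(\infty)}$. If $\kappa_m\prec\pi$, then every probability measure $\nu\ll m$ is approximable.
\end{lemma}
\begin{proof}
The state $\omega_\nu$ is a limit of vector states of $\pi^{(\infty)}$, given by vectors $\xi_k$. Then $\nu_{\xi_k}\to\nu$. Applying the Cauchy--Schwarz inequality on each piece of a Borel partition gives
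$$|\langle\pi^{(\infty)}(g)\xi,\xi\rangle|\le\Aff(\nu_\xi,g\nu_\xi).$$
Hence Lemma \ref{closure} applies.
\end{proof}

\begin{lemma}\label{basic}
(i) Atomic probability measures are approximable.

(ii) Let $C$ be a coset of a subtorus, and suppose $C$ contains a torsion point. Let $m$ be the sum of the Haar measures of the distinct translates $gC$. Then every probability measure $\nu\ll m$ is approximable.
\end{lemma}
\begin{proof}
(i) The points fixed by the stabilizer of $x$ form a closed subgroup of $\T^n$, in which torsion points are dense. So there are torsion points $x_k\to x$ for which $gx\mapsto gx_k$ is a well-defined equivariant map. Do this for each orbit charged by the measure, and push the measure forward. The affinities do not decrease, so Lemma \ref{closure} applies.

(ii) The uniform measures on the $k!$-torsion points of $C$ converge to its Haar measure $\eta_C$, and they are invariant under the stabilizer of $C$. If $gC\ne C$, then $\Aff(\eta_C,g\eta_C)=0$. Hence $\eta_C$ is approximable. The vector $1_C$ is cyclic for $\kappa_m$, so $\kappa_m\prec\kappa_{\rm tor}$. Apply Lemma \ref{domination}.
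\end{proof}

In particular all absolutely continuous measures are approximable.

\begin{lemma}\label{smoothing}
Let $\mu$ be quasi-invariant and let $P_k$ be Markov kernels on $\T^n$. Suppose that the measures $\mu P_k$ are approximable, $\mu P_k\to\mu$ weakly, and $\|g(\mu P_k)-(g\mu)P_k\|\to0$ for every $g\in \Gamma$. Then $\mu$ is approximable.
\end{lemma}
\begin{proof}
We have $\Aff(\mu P_k,(g\mu)P_k)\ge\Aff(\mu,g\mu)$. Apply Lemma \ref{closure}.
\end{proof}

For $s\in GL_n(\R)$ let $\gamma_s$ be the law of $sz$, where $z$ is a standard Gaussian vector. We use the same symbol for its image on $\T^n$.

\begin{corollary}\label{amenablehull}
An ergodic quasi-invariant probability measure with amenable algebraic hull is approximable.
\end{corollary}
\begin{proof}
Let $H,\sigma$ be as in \S\ref{hull}. Choose compactly supported probability measures $\rho_k$ on $H$ with $\|h\rho_k-\rho_k\|\to0$ for all $h\in H$. Put
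$$P_k(x)=\int\delta_x*\gamma_{\varepsilon_k\sigma(x)h}\,d\rho_k(h),$$
where $\varepsilon_k\to0$ so fast that $\mu P_k\to\mu$. Then $\|gP_k(x)-P_k(gx)\|\to0$ almost everywhere, and $\mu P_k$ is absolutely continuous. Apply Lemma \ref{smoothing}.
\end{proof}

\section{Auxiliary results on entropy}

In this section $n=3$ and $\mu$ is a quasi-invariant probability measure. Measures on $\T^3$ are identified with periodic measures on $\R^3$ when convenient. Elements of $GL_3(\R)$ are called {\it frames}.

\subsection{A convex function}
For a finite measure $\nu\neq0$ and a frame $s$, let $p$ be the density of $\nu*\gamma_s$ and put
$$\ell=\log p,\qquad h_\nu(s)=-\int_{\T^3}p\log p.$$
Let $\partial_i$ be the derivative along the $i$-th column of $s$, and let $M=-(\partial_i\partial_j\ell)_{i,j}$. For $y\in\R^3$ let $P_y$ be the probability measure on $\R^3$ proportional to $e^{-|s^{-1}(x-y)|^2/2}\,d\nu(x)$.

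Suppose $\nu$ has mass $1$, choose $y$ with density $p$, and then choose $x$ according to $P_y$. Then $x$ has law $\nu$ on $\T^3$, and $z=s^{-1}(x-y)$ is a standard Gaussian vector. The derivatives of $\ell$ at $y$ are the cumulants of $z$ under $P_y$, except that
\begin{equation}\label{cov}
M(y)=1-\operatorname{Cov}_{P_y}(z).
\end{equation}
Hence $M\le1$. Moreover, all derivatives of $\ell$ of positive order have all their moments with respect to $p$ bounded independently of $\nu$ and $s$.

Regard $h_\nu$ as a function of $C$, where the Gaussian has covariance $sCs^T$. By the heat equation and integration by parts, its first two differentials at $C=1$ are
$$X\mapsto\frac12\int\tr(XM)\,p,\qquad (X,X')\mapsto-\frac12\int\tr(XMX'M)\,p.$$
These are the polarized forms of de Bruijn's identity and of the formula for the derivative of Fisher information; see \cite{Villani}. The higher differentials are integrals against $p$ of polynomials in the derivatives of $\ell$, so they are uniformly bounded.

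For a function $f$ of frames and a symmetric matrix $A$, write $\partial_Af(s)$ and $\partial_A^2f(s)$ for the first two derivatives of $t\mapsto f(se^{tA})$ at $0$. We obtain
\begin{equation}\label{derivatives}
\partial_Ah_\nu=\int\tr(AM)\,p,\qquad
\partial_A^2h_\nu=2\int\big(\tr(A^2M)-\tr(AMAM)\big)\,p.
\end{equation}
We also obtain that the derivative of $\int Mp$ along the frames $e^ts$ is $2\int(M-M^2)p$.

Write $\langle\,\cdot\,\rangle$ for the mean $\mm_u$ of the integral against $p$, computed with the frame $e^{-u}s$. Since $\int Mp$ is bounded, the last identity gives
\begin{equation}\label{stationary}
\langle M-M^2\rangle=0.
\end{equation}

Finally, if $s's'^T\ge ss^T$, then
\begin{equation}\label{pinsker}
\|\nu*\gamma_s-\nu*\gamma_{s'}\|^2\le2\|\nu\|\,\big(h_\nu(s')-h_\nu(s)\big).
\end{equation}
To see this, let $\|\nu\|=1$ and let $\gamma$ be the centred Gaussian with covariance $(s's'^T-ss^T)/2$. The entropy gained in passing from $p$ to $p*\gamma$ is the $\gamma$-average over $y$ of the relative entropy of $p(\cdot-y)$ with respect to $p*\gamma$. By Pinsker's inequality and convexity it is at least $\frac12\|p-p*\gamma*\gamma\|_1^2$. A second convolution with $\gamma$ only increases the entropy.

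\begin{proposition}\label{convex}
There is a measurable family of smooth functions $f_x:GL_3(\R)\to\R$ such that, for every finite measure $\nu\ll\mu$,
\begin{equation}\label{deff}
\int f_x(s)\,d\nu(x)=\mm_u\big(h_\nu(e^{-u}s)-h_\nu(e^{-u}1)\big).
\end{equation}
For almost every $x$ it has the following properties.

(i) The value $f_x(s)$ is an increasing function of $ss^T$. The difference $f_x(ts)-f_x(s)$ does not depend on $s$, for any scalar $t\neq0$. The derivatives of each positive order of $X\mapsto f_x(se^X)$ at $0$ are bounded independently of $x$ and $s$.

(ii) $f_{gx}(gs)-f_{gx}(gs')=f_x(s)-f_x(s')$ for $g\in\Gamma$.

(iii) For every probability measure $\nu\ll\mu$ and symmetric $A$,
$$\int\partial_Af_x(s)\,d\nu=\langle\tr(AM)\rangle,\qquad
\int\partial_A^2f_x(s)\,d\nu=\big\langle\|[A,M]\|_{HS}^2\big\rangle.$$
In particular $t\mapsto f_x(se^{tA})$ is convex.
\end{proposition}
\begin{proof}
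Denote the right side of \eqref{deff} by $\Phi_\nu(s)$. It is positively homogeneous in $\nu$. Its derivatives in $s$ are bounded by constants times $\|\nu\|$, and they can be computed under $\mm_u$.

We claim that it is additive in $\nu$. Let $p_i$ be the density of $\nu_i*\gamma_s$. Then
$$h_{\nu_1+\nu_2}(s)-h_{\nu_1}(s)-h_{\nu_2}(s)=\sum_{i=1}^2\int p_i\log\frac{p_i}{p_1+p_2}.$$
This quantity is bounded, and it is monotone in $ss^T$ by the data processing inequality. Along $e^{-u}s$ it therefore converges to a limit which does not depend on $s$. The claim follows.

Hence $\nu\mapsto\Phi_\nu(s)$ is given by an element $f(s)\in L^\infty(\mu)$. The map $s\mapsto f(s)$ is smooth in norm, so we may choose representatives which are smooth in $s$. Part (i) follows from \eqref{pinsker}, shift invariance of $\mm_u$ and the bounds above. Part (ii) follows from $h_{g\nu}(gs)=h_\nu(s)$. Part (iii) follows from \eqref{derivatives} and \eqref{stationary}, since
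$$2\tr(A^2M^2)-2\tr(AMAM)=\|[A,M]\|_{HS}^2.\qedhere$$
\end{proof}

\subsection{The measure near a point}
Fix a coordinate subspace $B\subseteq\R^3$ of dimension $d\in\{2,3\}$. Let $w_B$ denote the orthogonal projection of a vector $w$ onto $B$. For a point $x$ and a frame $s$, write $w=s^{-1}(x'-x)$ and define
$$dR_{x,s}(x')=\frac{e^{-|w|^2/2}\,d\mu(x')}{Z(x,s)},\qquad c(x,s)=\int\min(1,|w_B|)\,dR_{x,s},$$
where $Z(x,s)$ makes $R_{x,s}$ a probability measure. So $c(x,s)$ is small when, in the window $s$, the measure $\mu$ looks like an atom in the directions of $B$. We write $R^\nu$ and $c^\nu$ when $\mu$ is replaced by $\nu$.

\begin{lemma}\label{local}
For almost every $x$, the following hold for all frames $s$.

(i) If $\|s^{-1}s'-1\|\le1/2$, then the upper limit of the averages over $u\in[0,U]$ of
$$\|R_{x,e^{-u}s}-R_{x,e^{-u}s'}\|+|c(x,e^{-u}s)-c(x,e^{-u}s')|$$
is at most $C\|s^{-1}s'-1\|$, with $C$ universal.

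(ii) For a given $F\in L^1(\mu)$, the averages over $u\in[0,U]$ of
$$\min\Big(1,\int|F(x')-F(x)|\,dR_{x,e^{-u}s}(x')\Big)$$
tend to $0$. Consequently, if $\nu\ll\mu$, the averages of $\|R^\nu_{x,e^{-u}s}-R_{x,e^{-u}s}\|$ tend to $0$ for $\nu$-almost every $x$.
\end{lemma}
\begin{proof}
The upper local dimension of $\mu$ is at most $3$ almost everywhere. So $Z(x,e^{-U}s)\ge e^{-3U-o(U)}$, locally uniformly in $s$. Also
$$-\frac{d}{du}\log Z(x,e^{-u}s)=\int|w|^2\,dR_{x,e^{-u}s}.$$
Hence the averages of the right side have upper limit at most $3$.

Along a path of frames $se^{tX}$, both $R$ and $c$ move with speed at most a constant times $\|X\|(1+\int|w|^2dR)$. This gives (i).

If $s$ is scalar, the Gaussian weight is an average of indicator functions of balls. Balls whose radius is bounded below contribute negligibly, by the lower bound on $Z$. So the integral in (ii) tends to $0$ by the Besicovitch differentiation theorem \cite[Chapter 2]{Mattila}.

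For general $s$ put $t=\|s\|$ and $t'=\|s^{-1}\|^{-1}$. Then $R_{x,e^{-u}s}\le K_uR_{x,e^{-u}t}$, where $K_u=Z(x,e^{-u}t)/Z(x,e^{-u}t')\geq1$. The averages of $\log K_u$ are bounded, so $K_u$ is bounded outside a set of $u$ of arbitrarily small upper density. This gives (ii). For the last assertion take $F=d\nu/d\mu$.
\end{proof}

By Proposition \ref{convex}(i) and Lemma \ref{local}(i), the quantities we average are uniformly Lipschitz in the frame, at least in mean. Statements about them for constant frames therefore extend to frames depending measurably on $x$, by approximation with countably valued fields. We use this without further comment.

\subsection{Flatness implies concentration}
Let $1_B$ be the orthogonal projection onto $B$. Let $A$ run over an orthonormal basis of the traceless symmetric matrices supported on $B$. Put
$$\alpha_x(s)=\frac1d\,\partial_{1_B}f_x(s),\qquad\Delta_x(s)=\sum_A\partial_A^2f_x(s),\qquad\psi_\eta(t)=\max(0,1-t/\eta).$$

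\begin{proposition}\label{flat}
For every $\eta>0$ there is $C_\eta$ such that, for every frame $s$ and almost every $x$,
$$\mm_u\,\psi_\eta\big(c(x,e^{-u}s)\big)\ge\alpha_x(s)-\eta-C_\eta\Delta_x(s).$$
\end{proposition}
\begin{proof}
It suffices to prove the inequality after integrating against an arbitrary probability measure $\nu\ll\mu$. By Lemma \ref{local}(ii) we may then replace $c$ by $c^\nu$.

Write the $B$-block of $M$ as $m1_B+M^0$ with $M^0$ traceless. Let $M'$ be the off-diagonal block, which is absent if $d=3$. By Proposition \ref{convex}(iii), $\int\alpha_x\,d\nu=\langle m\rangle$, and $\Delta:=\int\Delta_x\,d\nu$ is comparable to $\langle|M^0|^2+|M'|^2\rangle$. Below $C$ denotes universal constants. Note that $\Delta\le C$, and that $m\le1$ by \eqref{cov}.

\medskip
{\bf Claim.} For $0<\delta<1$ we have $\langle1_{\{m\ge1-\delta\}}\rangle\ge\langle m\rangle-C\Delta^{1/8}/\delta$.

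{\it Proof of Claim.} For any entry $a$ of $M^0$,
$$\int(\partial_ia)^2p=-\int a\,(\partial_i^2a+\partial_ia\,\partial_i\ell)\,p.$$
So $\langle(\partial_ia)^2\rangle\le C\Delta^{1/2}$. Number the coordinates so that $1$ and $2$ belong to $B$. Since $M$ is a Hessian, $\partial_1M_{22}=\partial_2M_{12}$, that is,
$$\partial_1m=\partial_2M^0_{12}-\partial_1M^0_{22}.$$
Hence $\langle(\partial_1m)^2\rangle\le C\Delta^{1/2}$. Let $m_\pm$ be the positive and negative parts of $m$. Integration by parts gives
$$\langle m_-M_{11}\rangle=\langle m_-(\partial_1\ell)^2\rangle+\langle\partial_1m_-\,\partial_1\ell\rangle\ge-C\Delta^{1/4}.$$
As $M_{11}=m+M^0_{11}$, it follows that $\langle m_-^2\rangle\le C\Delta^{1/4}$.

Taking the trace of the $B$-block in \eqref{stationary} gives $\langle m(1-m)\rangle\le C\Delta$. Therefore
$$\langle m_+(1-m)\rangle=\langle m(1-m)\rangle+\langle m_-+m_-^2\rangle\le C\Delta^{1/8}.$$
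Finally, $m\le1_{\{m\ge1-\delta\}}+m_+(1-m)/\delta$. Claim is proved.
\medskip

Now fix a frame, again denoted by $s$. Choose $y$ with density $p$, and choose $x,x'$ independently according to $P_y$. Put $z=s^{-1}(x-y)$ and $w=s^{-1}(x'-x)$. If $m(y)\ge1-\delta$, then the conditional expectation of $|w_B|^2$ given $y$ is at most $6\delta$, by \eqref{cov}.

The density of $R^\nu_{x,s/2}$ with respect to $P_y$ is proportional to $\exp(-2|w|^2+|w+z|^2/2)$. This function is at most $e^{|z|^2}$ everywhere, and at least $e^{-2}$ where $|w|\le1$. Hence
$$R^\nu_{x,s/2}\le KP_y,\qquad K=\frac{e^{|z|^2+2}}{P_y(|w|\le1)}.$$
The random variable $K$ is tight, uniformly in $\nu$ and $s$. Indeed, $z$ is a standard Gaussian. If the ball of radius $r$ is partitioned into $N_r$ sets of diameter at most $1$, then the probability that $|z|\le r$ and $P_y(|w|\le1)<\varepsilon$ is at most $N_r\varepsilon$.

Since $c^\nu(x,s/2)\le2K\int|w_B|\,dP_y(x')$, there is $\delta$ depending only on $\eta$ such that
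$$\int\psi_\eta\big(c^\nu(x,s/2)\big)\,d\nu(x)\ge\int1_{\{m\ge1-\delta\}}\,p-\eta/2.$$
Take the mean over scales, in which the factor $1/2$ is only a shift. Now use the Claim and the inequality $C\Delta^{1/8}/\delta\le\eta/2+C_\eta\Delta$.
\end{proof}

\section{Measures on the three-dimensional torus}

\begin{theorem}\label{three}
Let $\Gamma\subseteq GL_3(\Z)$. Every ergodic quasi-invariant probability measure $\mu$ on $\T^3$ is approximable.
\end{theorem}
\begin{proof}
By Lemma \ref{basic} and Corollary \ref{amenablehull} we may assume that $\mu$ has no atoms and that its hull $H$ is not amenable. A Levi factor of $H^\circ$ is then conjugate to $SL_3(\R)$, to $SO(2,1)^\circ$, or to a diagonal block $SL_2(\R)$.

In the last case $H^\circ$ is reducible, since the radical of a connected irreducible subgroup of $GL_3(\R)$ acts by scalars. The group $SL_2(\R)$ has exactly one invariant line and one invariant plane, so $H$ preserves at least one of them. After conjugating $H$ we are in one of three cases.
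\begin{itemize}
\item[(a)] The Levi factor is irreducible. Put $B=\R^3$ and $D_\tau=1$.
\item[(b)] $H$ preserves a coordinate plane $B$ and no line. Let $D_\tau$ be the identity on $B$ and $e^{-\tau}$ on the remaining axis.
\item[(c)] $H$ preserves a coordinate axis. Let $B$ be the complementary coordinate plane, identified with the quotient by this axis. Let $D_\tau$ be the identity on $B$ and $e^\tau$ on the axis.
\end{itemize}
In each case $H$ acts on $B$, and it preserves no probability measure on $P(B)$ or on $P(B^*)$. By \S\ref{hull},
\begin{equation}\label{nofield}
\text{there is no equivariant field of probability measures on $P(B)$ or $P(B^*)$.}
\end{equation}

We let $GL(B)$ act trivially on the remaining axis. Let $\sigma$ be as in \S\ref{hull}. In cases (b) and (c), conjugation by $D_\tau^{-1}$ contracts the off-diagonal block of every element of $H$ as $\tau\to\infty$. So in all cases, for $g\in\Gamma$, $b\in GL(B)$ and almost every $x$,
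\begin{equation}\label{transport}
g\,\sigma(x)D_\tau b=\lambda\,\sigma(gx)D_\tau\,\bar c\,b\,(1+o(1))\qquad(\tau\to\infty).
\end{equation}
Here $\lambda=\lambda(g,x)$ is a nonzero scalar, and $\bar c=\bar c(g,x)\in GL(B)$ is a multiple of the action of $\sigma(gx)^{-1}g\sigma(x)$ on $B$. The sign of $\lambda$ plays no role. Note also that
\begin{equation}\label{scalars}
\text{multiplying $b$ by $e^j$, $j\in\Z$, turns $D_\tau b$ into $e^jD_{\tau\pm j}b$.}
\end{equation}

Define a function on $GL(B)$ by
$$k_x(b)=\mm_\tau\big(f_x(\sigma(x)D_\tau b)-f_x(\sigma(x)D_\tau)\big).$$
We may choose it smooth in $b$, and its derivatives are the means of those of $f_x$. It is an increasing function of $bb^T$, and it is convex along the paths $be^{tA}$ with $A$ symmetric. By \eqref{transport} and Proposition \ref{convex},
\begin{equation}\label{kequiv}
k_{gx}(\bar cb)-k_{gx}(\bar c)=k_x(b).
\end{equation}
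By \eqref{scalars}, the convex function $t\mapsto k_x(e^tb)$ has the same increment over every interval of length one, and this increment does not depend on $b$. So it is affine:
$$k_x(e^tb)=k_x(b)+d\beta t,\qquad\beta=\mm_\tau\,\alpha_x(\sigma(x)D_\tau b)\ge0.$$
By \eqref{kequiv} and ergodicity, $\beta$ does not depend on $x$.

\medskip
{\bf Claim 1.} If $\beta=0$, then $\mu$ is approximable.

{\it Proof of Claim 1.} Being increasing and invariant under scalars, $k_x$ vanishes identically. For a measurable map $b:\T^3\to GL(B)$ put
$$P^b_{\tau,u}(x)=\delta_x*\gamma_{e^{-u}\sigma(x)D_\tau b(x)}.$$
We show that, for every probability measure $\nu\ll\mu$,
\begin{equation}\label{shape}
\mm_\tau\mm_u\|\nu P^b_{\tau,u}-\nu P^1_{\tau,u}\|=0.
\end{equation}
We may assume that $b$ and $b^{-1}$ are bounded by a constant $t\ge1$. It is enough to compare $P^b$ with the kernel $P^t$ given by the scalar $t\in GL(B)$, since this also covers $b=1$.

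Fix $\tau$. Split $\nu$ into countably many pieces on which the frames are almost constant. Apply \eqref{pinsker} to each piece, and sum using the Cauchy--Schwarz inequality. By \eqref{deff}, as the pieces shrink we get
$$\big(\mm_u\|\nu P^b_{\tau,u}-\nu P^t_{\tau,u}\|\big)^2\le2\int\big(f_x(\sigma(x)D_\tau t)-f_x(\sigma(x)D_\tau b(x))\big)\,d\nu.$$
The mean over $\tau$ of the right side is $2\int(k_x(t)-k_x(b(x)))\,d\nu=0$. This proves \eqref{shape}.

Let $P^b$ be the average of $P^b_{\tau,u}$ over $\tau\le T$ and $u\le U$. Given $g$, define $b(gx)=\bar c(g,x)$. By \eqref{transport}, $\|g(\mu P^1)-(g\mu)P^b\|$ tends to $0$ as $T,U\to\infty$. By \eqref{shape}, $\|(g\mu)P^b-(g\mu)P^1\|$ tends to $0$ as first $U$ and then $T$ go to infinity along the ultrafilter. The measures $\mu P^1$ are absolutely continuous, and they tend to $\mu$ as $U\to\infty$. A diagonal choice gives kernels as in Lemma \ref{smoothing}. Claim 1 is proved.

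\medskip
From now on $\beta>0$.

\medskip
{\bf Claim 2.} There is a measurable $b_0:\T^3\to GL(B)$ with $\mm_\tau\Delta_x(\sigma(x)D_\tau b_0(x))=0$.

{\it Proof of Claim 2.} The function $\bar k_x(b)=k_x(b)-\beta\log|\det b|$ is a convex function on the symmetric space $X$ of positive definite matrices $E=bb^T$ modulo scalars. By \eqref{kequiv} it is equivariant up to additive constants.

We first show that $\bar k_x$ attains its infimum. Fix $o\in X$, and let $o_\varepsilon(x)$ be the minimizer of $\bar k_x+\varepsilon\operatorname{dist}(o,\cdot)^2$. In a Hadamard space this minimizer is a $1$-Lipschitz function of $o$ \cite[\S2.2]{Bacak}. Hence
$$\operatorname{dist}(o_\varepsilon(gx),\bar c\,o_\varepsilon(x))\le\operatorname{dist}(o,\bar co).$$
If the infimum is not attained, then $o_\varepsilon(x)$ leaves every compact set as $\varepsilon\to0$. By ergodicity this happens for almost all $x$ or for almost no $x$. In the former case, a weak* limit of the fields $x\mapsto\delta_{o_\varepsilon(x)}$ is an equivariant field of probability measures on the visual boundary of $X$. A boundary point determines a nontrivial flag in $B$, which contradicts \eqref{nofield}.

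So the set $C_x$ of minimizers is nonempty, closed, convex and equivariant. It is not a single point, since an inner product determines a measure on $P(B)$. The operators $E'E^{-1}$, with $E,E'\in C_x$, have no common eigenvector. Otherwise their joint eigenspaces would form an equivariant finite family of proper subspaces, again contradicting \eqref{nofield}.

Choose $b_0(x)$ representing the point of $C_x$ nearest to $o$. Let $\mathcal A$ be the set of traceless symmetric matrices $A$ on $B$ such that $b_0(x)e^A$ represents a point of $C_x$. Then $\partial_A^2k_x(b_0(x))=0$ for $A\in\mathcal A$, and $\mathcal A$ has no common eigenvector.

If $d=2$, it follows that $\mathcal A$ spans all traceless symmetric matrices. The nonnegative quadratic form $A\mapsto\partial_A^2k_x(b_0(x))$ therefore vanishes on them.

If $d=3$, then $k_x(b)=f_x(\sigma(x)b)-f_x(\sigma(x))$. A non-scalar symmetric $3\times3$ matrix has a simple eigenvalue, so only scalar symmetric matrices commute with $\mathcal A$. Choose $A_1,\dots,A_5\in\mathcal A$ spanning the same space as $\mathcal A$. For any such tuple there is an inequality
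$$\|[A,M]\|_{HS}^2\le C\|A\|^2\sum_i\|[A_i,M]\|_{HS}^2$$
for all symmetric $A$ and $M$, with $C$ locally uniform in the tuple. By Proposition \ref{convex}(iii) and continuity, for almost every $x$ the inequality $\partial_A^2f_x\le C\|A\|^2\sum_i\partial_{A_i}^2f_x$ holds for all such tuples and all frames. Hence $\Delta_x(\sigma(x)b_0(x))=0$. Claim 2 is proved.

\medskip
{\bf Claim 3.} There is a positive linear map $\Omega$ from bounded Borel functions $\varphi(x,x')$ on $\T^3\times\T^3$ to $L^\infty(\mu)$ with the following properties:
\begin{itemize}
\item[(1)] $\Omega1$ is a positive constant, and $\Omega$ commutes with multiplication by bounded functions of $x$;
\item[(2)] $\Omega(\varphi\circ(g\times g))=(\Omega\varphi)\circ g$ for $g\in\Gamma$;
\item[(3)] $\Omega\varphi=0$ if $\varphi(x,\cdot)=0$ $\mu$-almost everywhere for every $x$;
\item[(4)] $\Omega1_{\{\operatorname{dist}(L(x),L(x'))>\delta\}}=0$ for every Borel map $L$ to a separable metric space and every $\delta>0$.
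\end{itemize}

{\it Proof of Claim 3.} For a measurable $b:\T^3\to GL(B)$ write $s=e^{-u}\sigma(x)D_\tau b(x)$ and put
$$\Omega_{b,\eta}\varphi=\mm_\tau\mm_u\Big(\psi_\eta(c(x,s))\int\varphi(x,x')\,dR_{x,s}(x')\Big).$$
For $\varphi\ge0$ this decreases as $\eta\downarrow0$. Let $\Omega_b\varphi$ be the limit.

We show that $\Omega_b$ does not depend on $b$. Given $b$ and $b'$, we may restrict $x$ to a set on which $k=b^{-1}b'$ and $k^{-1}$ are bounded. By \eqref{scalars}, multiplying $b'$ by $e^{-j}$ does not change $\Omega_{b'}$. So we may assume $\|k\|\le1$.

Put $s'=sk$. The density of $R_{x,s'}$ with respect to $R_{x,s}$ is proportional to
$$\exp\big(-(|k^{-1}w_B|^2-|w_B|^2)/2\big),$$
which lies between $1-C\min(1,|w_B|)$ and $1$. Thus both $\|R_{x,s'}-R_{x,s}\|$ and $c(x,s')$ are $O(c(x,s))$. For $0\le\varphi\le1$ and $\eta<\eta'<1$ we get
$$\Omega_{b',\eta'}\varphi\ge\Omega_{b,\eta}\varphi-O(\eta/\eta').$$
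Letting $\eta\to0$ and then $\eta'\to0$ gives $\Omega_{b'}\ge\Omega_b$. By symmetry they are equal. Call this map $\Omega$.

We have $gR_{x,s}=R^{g\mu}_{gx,gs}$ and $c(x,s)=c^{g\mu}(gx,gs)$. By Lemma \ref{local}(ii), replacing $g\mu$ by $\mu$ here does not affect the means. By \eqref{transport} and Lemma \ref{local}(i),
$$\Omega_{b,\eta}(\varphi\circ(g\times g))=(\Omega_{b',\eta}\varphi)\circ g,\qquad\text{where }b'(gx)=\bar c(g,x)b(x).$$
This proves (2). In particular $\Omega1$ is constant. Proposition \ref{flat} and Claim 2 give $\Omega_{b_0,\eta}1\ge\beta-\eta$, so (1) holds. Property (3) holds because $R_{x,s}\ll\mu$. For (4), partition the metric space into countably many sets of diameter less than $\delta$, and apply Lemma \ref{local}(ii) to the indicator functions of their preimages. Claim 3 is proved.

\medskip
{\bf Claim 4.} Let $\Gamma$ act smoothly on a manifold $Y$, and let $L:\T^3\to Y$ be an equivariant measurable map such that $L_*\mu$ has no atoms. Then there is an equivariant field of probability measures on the projective spaces $P(T_{L(x)}Y)$.

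{\it Proof of Claim 4.} Fix a Riemannian metric on $Y$. When $L(x')$ is close to $L(x)$ and different from it, let $v(x,x')\in P(T_{L(x)}Y)$ be the direction of the short geodesic between them. By (1), (3) and (4), the pairs for which $v$ is undefined are negligible for $\Omega$. The formula
$$\int\varphi\,d\vartheta_x=\frac{\Omega(\varphi\circ v)(x)}{\Omega1},\qquad\varphi\in C_c(P(TY)),$$
defines a probability measure $\vartheta_x$ on $P(T_{L(x)}Y)$ for almost every $x$. As $L(x')\to L(x)$, the distance between $v(gx,gx')$ and $dg\,v(x,x')$ tends to $0$. So (2) and (4) show that $\vartheta$ is equivariant. Claim 4 is proved.

\medskip
Apply Claim 4 to the identity map of $\T^3$. By \S\ref{hull}, $H$ preserves a probability measure on $P(\R^3)$. This is impossible in case (a). It is also impossible in case (b), because the only probability measure on $P(\R^3)$ invariant under the block $SL_2(\R)$ is the point mass at its fixed line. So we are in case (c), and the image of the invariant axis under $\sigma(x)$ is an equivariant line field $L(x)$.

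The tangent space of $P(\R^3)$ at $L$ is $\operatorname{Hom}(L,\R^3/L)$, whose projective space is $P(\R^3/L)$. By Claim 4 and \eqref{nofield}, $L_*\mu$ has an atom $L_0$. By ergodicity $L$ takes its values in the orbit of $L_0$.

Whenever there is an equivariant map to a countable orbit $\Gamma/\Lambda$, the hull is conjugate into the Zariski closure of $\Lambda$. Hence the stabilizer $\Lambda$ of $L_0$ is not virtually solvable. The space of vectors fixed by $[\Lambda,\Lambda]$ is rational and contains $L_0$. It cannot contain a plane, for then $\Lambda$ would be solvable. So $L_0$ is rational.

Each $L(x)$ therefore projects to a circle $\bar L(x)\subseteq\T^3$. Let $Y$ be the disjoint union of the $2$-tori $\T^3/\bar L$ over all rational lines $L$, and consider the equivariant map $x\mapsto x+\bar L(x)\in Y$. By Claim 4 and \eqref{nofield}, its distribution has an atom, which is a coset $C$ of a circle.

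As before, the stabilizer of $C$ is not virtually solvable. Its action on the quotient $2$-torus has solvable kernel, so some element of it acts hyperbolically. A hyperbolic automorphism fixes only torsion points. Thus $C$ contains a torsion point.

Finally, let $P_k(x)$ be the law of $x+k^{-1}z\,v(x)$, where $z$ is a standard real Gaussian and $\pm v(x)$ are the primitive integer vectors of $L(x)$. These kernels are equivariant, and $\mu P_k\to\mu$. The measures $\mu P_k$ are approximable by Lemma \ref{basic}(ii) applied to $C$. By Lemma \ref{smoothing}, $\mu$ is approximable.
\end{proof}

\section{When normal amalgamated free products are RFD}

\subsection{The criterion}
\begin{proposition}\label{free}
Let a free group $F$ act on $A=\Z^n$, and let $\Gamma$ be the resulting group of automorphisms of $\widehat A=\T^n$. Suppose every ergodic quasi-invariant probability measure is approximable. Then every representation of $A\rtimes F$ is weakly contained in a direct sum of representations each of which is trivial on $qA$ for some $q\ge1$. Moreover, every probability measure on $\T^n$ is approximable.
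\end{proposition}
\begin{proof}
Let $\pi$ be an irreducible representation of $C^*(A\rtimes F)=C(\T^n)\rtimes F$. It acts on $L^2(\mu)\otimes K$, where $\mu$ is ergodic and quasi-invariant. Each free generator $t$ acts by $c_t(\kappa_\mu(t)\otimes1)$, where $c_t$ is a unitary in $L^\infty(\mu)\bar\otimes B(K)$.

By Kaplansky's density theorem, each $c_t$ is a strong limit of unitaries from $C(\T^n)\otimes B(K)$. Since $F$ is free, any choice of such unitaries defines a representation, and $\pi$ is a strong limit of these. So we may assume $c_t\in C(\T^n)\otimes B(K)$.

Then $\varphi\mapsto\varphi\otimes1$ and $t\mapsto c_t(t\otimes1)$ define a homomorphism
$$\Theta:C(\T^n)\rtimes F\to(C(\T^n)\rtimes F)\otimes_{\min} B(K),$$
and $\pi=(\kappa_\mu\otimes{\rm id})\circ\Theta$. As $\kappa_\mu\prec\kappa_{\rm tor}$, we get $\pi\prec(\kappa_{\rm tor}\otimes{\rm id})\circ\Theta$. The last representation is a direct sum over the orbits of torsion points, and each summand is trivial on some $qA$.

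Every probability measure is absolutely continuous with respect to some quasi-invariant $m$. The final assertion follows by applying the first one to $\kappa_m$ and using Lemma \ref{domination}.
\end{proof}

Let $G_1,\dots,G_r$ be polycyclic-by-finite groups with a common normal subgroup $N$ which is virtually abelian of rank $n$. Put $G=G_1*_N\cdots*_NG_r$. Choose a characteristic subgroup $A\cong\Z^n$ of finite index in $N$. The {\it monodromy group} $\Gamma$ is the group of automorphisms of $\widehat A=\T^n$ induced by $G$.

\begin{theorem}\label{criterion}
The following are equivalent:

(i) $G$ is RFD;

(ii) $G$ has property FD;

(iii) every probability measure on $\T^n$ is approximable for $\Gamma$;

(iv) every ergodic quasi-invariant probability measure on $\T^n$ is approximable for $\Gamma$.
\end{theorem}
\begin{proof}
The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are trivial. For (iv)$\Rightarrow$(iii), apply Proposition \ref{free} to a free group mapping onto $\Gamma$.

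The quotient $G/N$ is the free product of the groups $G_i/N$. The kernel of its map onto their direct product is free, so it lifts to a free subgroup $F\subseteq G$. The subgroup $NF$ is normal with amenable quotient, and $AF\cong A\rtimes F$ has finite index in it. Hence $AF$ is co-amenable in $G$. Let $\Gamma_0$ be its image in $\Gamma$, which is co-amenable in $\Gamma$.

(iii)$\Rightarrow$(ii). Condition (iii) passes to $\Gamma_0$. Every representation $\pi$ of $G$ satisfies $\pi\prec\Ind_{AF}^G(\pi|_{AF})$. The subgroups $qA$ are normal in $G$. So by Proposition \ref{free}, $\pi$ is weakly contained in a direct sum of representations of the groups $G/qA$.

It remains to see that $G/qA$ has FD. It is a free product of RF groups amalgamated over the finite group $N/qA$, so it is RF \cite{Baumslag}. It therefore has a subgroup of finite index which meets $N/qA$ trivially. This subgroup embeds in $G/N$, which has FD as a free product of amenable RF groups. Hence $G/qA$ has FD.

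(i)$\Rightarrow$(iii). The subgroup $A\rtimes F$ is RFD, and its finite-dimensional representations have atomic spectral measures. By Lemmas \ref{domination} and \ref{basic}(i), all probability measures are approximable for $\Gamma_0$.

Let $\mu$ be a $\Gamma$-quasi-invariant probability measure. Then $\kappa_\mu\prec\kappa_{\rm tor}$ as representations of $A\rtimes\Gamma_0$. By co-amenability, the representation $\kappa_\mu$ of $A\rtimes\Gamma$ is weakly contained in the one induced from $\kappa_{\rm tor}|_{A\rtimes\Gamma_0}$. The spectral measures of the latter are concentrated on torsion points. Now Lemma \ref{domination} gives (iii).
\end{proof}

\begin{corollary}\label{positive}
The group $G$ has property FD, and hence is RFD, if either of the following conditions holds:

(i) $n\le3$;

(ii) the monodromy group is virtually solvable.
\end{corollary}
\begin{proof}
(i) For $n=3$ combine Theorems \ref{three} and \ref{criterion}. For $n<3$, let $\Gamma$ act on $\T^3=\T^n\times\T^{3-n}$, trivially on the second factor. A measure on $\T^n\times\{0\}$ is approximable in $\T^3$. Projecting the approximating measures to $\T^n$ does not decrease affinities, so it is approximable in $\T^n$.

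(ii) All algebraic hulls are amenable, so Corollary \ref{amenablehull} applies.
\end{proof}

For central $N$ the monodromy group is trivial. So (ii) contains the theorem of \cite{Sh} on polycyclic-by-finite groups.

\subsection{HNN-extensions}
\begin{corollary}
Let $K$ be polycyclic-by-finite, let $N$ be a normal virtually abelian subgroup of rank at most $3$, and let $\phi$ be an automorphism of $N$. Then the HNN-extension $\langle K,t\mid t^{-1}at=\phi(a),\ a\in N\rangle$ has property FD.
\end{corollary}
\begin{proof}
This group is $K*_N(N\rtimes_\phi\Z)$.
\end{proof}

\section{Negative results: residually finite amalgams which are not RFD}

Let $\mathcal O=\Z[\sqrt2]$ and $\Lambda=SL_2(\mathcal O)$. The two real embeddings of $\mathcal O$ realize $\Lambda$ as an irreducible lattice in $S=S_1\times S_2$, where $S_i=SL_2(\R)$. Let $\Lambda(q)$ be its principal congruence subgroups.

We use the following form of Selberg's property. It follows from \cite{GJ}; see also \cite[Theorem 3.1]{Clozel}.

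\medskip
{\it The restriction to $S_2$ of $\rho=\bigoplus_qL^2_0(S/\Lambda(q))$ has no almost invariant vectors.}
\medskip

Let $\T^4$ be the dual group of $\mathcal O^2$. Its universal cover is $\R^2\times\R^2$, with $\Lambda$ acting on the $i$-th factor through the standard representation of $S_i$. The plane $\R^2\times\{0\}$ maps injectively to $\T^4$. Let $m$ be the image of its Lebesgue measure, a $\sigma$-finite invariant measure.

\begin{proposition}\label{plane}
A probability measure equivalent to $m$ is not approximable for $\Lambda$.
\end{proposition}
\begin{proof}
Let $\pi$ be the representation of $S$ on $L^2(\R^2)$ in which $S_1$ acts linearly and $S_2$ acts trivially. Then $\kappa_m|_\Lambda=\pi|_\Lambda$. Every torsion point is fixed by some $\Lambda(q)$. So approximability would give
$$\pi|_\Lambda\prec\bigoplus_q\ell^2(\Lambda/\Lambda(q)).$$
Induce both sides to $S$. Since $\Ind_\Lambda^S(\pi|_\Lambda)=\pi\otimes L^2(S/\Lambda)$ contains $\pi$, we would get $\pi\prec1\oplus\rho$.

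By Selberg's property there is a probability density $\varphi$ on $S_2$ with $\|\rho(\varphi)\|<1$. Choose $\psi\in L^1(S_1)$ with integral $0$ and $\pi(\psi)\ne0$. Consider the elements $a_j=\psi\otimes\varphi^{*j}\in L^1(S)$. They vanish in the trivial representation, and $\|\rho(a_j)\|\to0$. But $\pi(a_j)=\pi(\psi)$ for all $j$. This is a contradiction.
\end{proof}

Let $W_n\subseteq GL_n(\Z)$ be the finite group of signed permutation matrices. Let $J$ be the involution $\left(\begin{smallmatrix}1&1\\0&-1\end{smallmatrix}\right)\oplus1_{n-2}$.

\begin{theorem}\label{negative}
Let $n\ge4$ and
$$G=(\Z^n\rtimes W_n)*_{\Z^n}(\Z^n\rtimes\langle J\rangle).$$
Then $G$ is linear over $\Z$, but $C^*(G)$ has no faithful tracial state. In particular $G$ is RF and is not RFD.
\end{theorem}
\begin{proof}
We have $G=\Z^n\rtimes K$ with $K=W_n*\langle J\rangle$. So $G$ embeds in $(\Z^n\rtimes GL_n(\Z))\times K$. The group $K$ is virtually free, and hence $G$ is linear over $\Z$.

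The product of $J$ with a diagonal sign matrix is an elementary matrix, so the monodromy group is $GL_n(\Z)$. It contains a copy of $\Lambda$ acting on $\T^4\times\T^{n-4}$, trivially on the second factor. Place the measure of Proposition \ref{plane} on $\T^4\times\{0\}$. It is not approximable for $GL_n(\Z)$, since approximations could be projected to $\T^4$.

Suppose $C^*(G)=C(\T^n)\rtimes K$ has a faithful tracial state, and let $\pi$ be its GNS-representation. The trace restricts to a $GL_n(\Z)$-invariant measure on $\T^n$. Such a measure is the sum of an atomic measure and a multiple of Haar measure \cite[Proposition 9]{Burger}. So every spectral measure of $\pi^{(\infty)}$ is the sum of an atomic and an absolutely continuous part.

The affinity of such a measure with a translate is the sum of the affinities of the two parts. By Lemmas \ref{basic} and \ref{closure} and superadditivity, all these measures are approximable. Since $\pi$ is faithful, Lemma \ref{domination} shows that every probability measure on $\T^n$ is approximable. This is a contradiction.

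Finally, a separable unital RFD C*-algebra has a faithful tracial state, so $G$ is not RFD.
\end{proof}

The C*-algebras of the two factors are subhomogeneous, so all their quotients are RFD. Thus in the theorem of Courtney and Shulman \cite{CS}, the central subalgebra cannot be replaced by a commutative one which is normalized by both groups. The failure also occurs for nilpotent factors and for HNN-extensions.

\begin{corollary}
(i) There are finitely generated torsion-free nilpotent groups of class $2$ with a common normal subgroup $\Z^4$ whose amalgamated free product is RF but not RFD.

(ii) For $n\ge4$, the HNN-extension of $\Z^n\rtimes W_n$ along an elementary automorphism of $\Z^n$ is RF but not RFD.
\end{corollary}
\begin{proof}
For (i) take $\mathcal O^2\rtimes U_+$ and $\mathcal O^2\rtimes U_-$, where $U_\pm$ are the upper and lower unitriangular subgroups of $\Lambda$. They generate $\Lambda$ because $\mathcal O$ is Euclidean. In (ii) the monodromy group is $GL_n(\Z)$. In both cases the group is a semidirect product of a finitely generated free abelian group by an RF group, so it is RF. It is not RFD by Proposition \ref{plane} and Theorem \ref{criterion}.
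\end{proof}

\begin{remark}
The plane in Proposition \ref{plane} shows where the proof of Theorem \ref{three} uses the dimension. In $\R^3$ a line whose stabilizer in $GL_3(\Z)$ is not virtually solvable must be rational. In $\R^4$ an irrational plane can be preserved by a lattice of higher rank.
\end{remark}

\end{document}
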